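\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pl}{\partial}

\title[Regularity of $p$-harmonic maps via Poincar\'e inequality]{Regularity of minimizing $p$-harmonic maps into spheres and a reverse Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that minimizing $p$-harmonic maps $u \colon B^3 \to \Sp^3$ are regular for every $p \in [2,3]$. Mazowiecka and Mi\'skiewicz \cite{MM} obtained this near the two ends of the interval, by two different methods, and recently covered the whole interval together with Tokarczuk \cite{MMT}. Using test fields introduced by X.~Li \cite{Li} for $p=2$, we show that a minimizing tangent map satisfies a reverse Poincar\'e inequality in $L^p(\Sp^2)$, with a constant so small that the map must be constant. Only first derivatives of the map appear: there is no Bochner formula, Kato inequality or extension theorem. The same argument gives regularity of minimizers $u \colon B^4 \to \Sp^4$ for all $p \ge 2$.
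\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega \subset \R^n$ be a bounded domain and let $\Sp^k \subset \R^{k+1}$ be the unit sphere. A map $u \in W^{1,p}(\Omega,\Sp^k)$ is a \emph{minimizing $p$-harmonic map} if its energy
\[
 E_p(u) \coloneqq \int_\Omega |\nabla u|^p \dif x
\]
is the least among all maps in $W^{1,p}(\Omega,\Sp^k)$ with the same boundary values. We call $u$ \emph{regular} if it is locally of class $C^{1,\alpha}$ in $\Omega$ for some $\alpha>0$. By the work of Schoen and Uhlenbeck \cite{SU1} for $p=2$, and of Hardt and Lin \cite{HL} for general $p$, minimizers are regular away from a small closed set, which is empty if $p \ge n$. For $p<n$ singularities do occur: $x/|x|$ is a minimizing harmonic map from $B^n$ to $\Sp^{n-1}$ for every $n \ge 3$ \cite{BCL,Lin}.

Enlarging the target may remove them. Schoen and Uhlenbeck \cite{SU3} proved that minimizers $B^3 \to \Sp^3$ are regular when $p=2$. Their approach to sphere targets was carried over to other exponents by Xin--Yang \cite{XY} and Nakauchi \cite{Nakauchi}. Gastel \cite{Gastel}, who was led to maps $B^3 \to \Sp^3$ by Cosserat elasticity, proved their regularity for $p \in [2,\frac{32}{15}]$. Mazowiecka and Mi\'skiewicz then obtained the following.

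\begin{theorem}[{\cite[Theorem 1.3]{MM}}]\label{th:MM}
Minimizing $p$-harmonic maps $u \colon B^3 \to \Sp^3$ are regular whenever
\[
 2 \le p \le \frac{3+\sqrt3}{2} \approx 2.366
 \qquad \text{or} \qquad
 2.961 \approx 3-\frac{17-24\ln 2}{3^{3/2}2^{5/6}} \le p \le 3.
\]
\end{theorem}

In the first range, their proof combines a stability inequality, the Bochner formula and a sharp pointwise inequality of Kato type. In the second, it rests on the Hardt--Lin extension theorem and a trace inequality, both with explicit constants. Gastel, Mazowiecka and Mi\'skiewicz \cite{GMM} enlarged the first range to $[2,2.642]$. Finally, Mazowiecka, Mi\'skiewicz and Tokarczuk \cite{MMT} closed the gap and reached all $p \ge \frac{7-\sqrt{17}}{2} \approx 1.44$. They use weighted versions of the stability, Bochner and Kato inequalities, which require second order regularity of $p$-harmonic maps and a regularization at the zeros of $\nabla u$.

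The purpose of this note is to prove Theorem~\ref{th:MM} by a single elementary argument, which covers the intermediate exponents as well.

\begin{theorem}\label{th:main}
For every $p \in [2,3]$, all minimizing $p$-harmonic maps $u \colon B^3 \to \Sp^3$ are regular.
\end{theorem}

The statement is contained in \cite{MMT}; the contribution here is the proof. Since it takes no extra work, we carry it out for maps $B^n \to \Sp^k$ (Theorem~\ref{th:general}). This also yields regularity of minimizers $B^4 \to \Sp^4$ for all $p \ge 2$ (Corollary~\ref{cor:four}).

\medskip
{\bf Proof outline for Theorem~\ref{th:main}.}
As in the earlier proofs, it suffices to show that a $0$-homogeneous minimizer $u \colon \R^3 \to \Sp^3$ is constant. This is immediate for $p=3$. For $p<3$ we fix $b \in \R^4$ and insert the four fields
\begin{equation}\label{eq:fields-intro}
 X_j = \big((u-b)\cdot u\big)\, e_j - u^j\,(u-b), \qquad j = 1,\dots,4,
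\end{equation}
multiplied by a radial cut-off, into the second variation of the energy. Summing over $j$ gives the first inequality in
\[
 \|\nabla u\|_{L^p(\Sp^2)}^2
 \le \frac{3(3-p)}{4}\, \|u-b\|_{L^p(\Sp^2)}^2
 \le \frac{3(3-p)}{4}\cdot\frac{p^2}{8}\, \|\nabla u\|_{L^p(\Sp^2)}^2 .
\]
The second one is the Poincar\'e inequality, valid for a suitable $b$. As $3(3-p)p^2 \le 27 < 32$, the map $u$ is constant.

The closest earlier work is that of X.~Li \cite{Li} on the case $p=2$. The fields \eqref{eq:fields-intro}, with $b$ the mean value of $u$, are taken from \cite[Proposition 2.6]{Li}, and the idea of comparing the resulting energy bound with a Poincar\'e inequality is also Li's. These fields are the conformal fields $e_j - u^j u$ of \cite{SU3}, corrected by infinitesimal rotations of the target. What we add is the passage to $p>2$, which rests on two observations. First, the correction does not change the additional term in the second variation of $E_p$. Second, the bound $\sum_j |X_j|^2 \le 3|u-b|^2$ holds pointwise and for every $b$. It can therefore be integrated against the weight $|\nabla u|^{p-2}$, and it leaves us free to choose $b$ according to $p$.

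\medskip
{\bf Organization of the paper.}
Section~\ref{s:prelim} recalls the variation formulas and the reduction to tangent maps, which is the only result on $p$-harmonic maps that we use without proof. Section~\ref{s:regularity} contains the two inequalities above and the proof of regularity.

\section{Preliminaries}\label{s:prelim}

Throughout, $n,k \ge 2$ and $p \ge 2$. We write $e_1,\dots,e_{k+1}$ for the standard basis of $\R^{k+1}$ and $u^j = u \cdot e_j$. Maps into $\R^{k+1}$ are differentiated componentwise. Everything in this section is standard (compare \cite{SU3,XY}). We include the short derivations to make clear that they need no regularity beyond $W^{1,p}$.

\subsection{First and second variation}
Let $u \in W^{1,p}(\Omega,\Sp^k)$ be minimizing, and let $\vp \in W^{1,p} \cap L^\infty(\Omega,\R^{k+1})$ have compact support. Then
\begin{equation}\label{eq:EL}
 \int_\Omega |\nabla u|^{p-2}\, \nabla u \cdot \nabla \vp = \int_\Omega |\nabla u|^p\, u \cdot \vp .
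\end{equation}
If in addition $\vp \cdot u = 0$ a.e., then
\begin{equation}\label{eq:stability}
 Q_\Omega(\vp) \coloneqq \int_\Omega |\nabla u|^{p-2} \big( |\nabla \vp|^2 - |\nabla u|^2 |\vp|^2 \big)
 + (p-2) \int_\Omega |\nabla u|^{p-4} (\nabla u \cdot \nabla \vp)^2 \ge 0,
\end{equation}
where the last integrand is understood to be zero on $\{\nabla u = 0\}$.

Indeed, for $\vp \cdot u = 0$ consider the competitors $u_t = (u+t\vp)/\sqrt{1+t^2|\vp|^2}$, $|t| \le 1$. The gradient $\nabla u_t$ and its first two $t$-derivatives are bounded by $C(|\nabla u|+|\nabla \vp|)$. Since $p \ge 2$, we may differentiate $E_p(u_t)$ twice under the integral sign. At $t=0$ we have $\pl_t u_t = \vp$ and $\pl_t^2 u_t = -|\vp|^2 u$. Moreover, $\nabla u \cdot \nabla (fu) = f |\nabla u|^2$ for scalar functions $f$, because $|u|=1$. Hence the vanishing of the first derivative is \eqref{eq:EL}, and the second derivative equals $p\,Q_\Omega(\vp)$, which gives \eqref{eq:stability}. For a general $\vp$, we obtain \eqref{eq:EL} from the case just treated, applied to $\vp - (\vp\cdot u)u$.

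\subsection{Tangent maps}

\begin{definition}
By a \emph{$p$-minimizing tangent map} we mean a map $u \in W^{1,p}_{\mathrm{loc}}(\R^n,\Sp^k)$ which minimizes $E_p$ on every ball and satisfies $u(x) = u(x/|x|)$.
\end{definition}

\begin{theorem}[{Hardt--Lin \cite[Theorem 4.5]{HL}}]\label{th:HL}
If every $p$-minimizing tangent map $\R^n \to \Sp^k$ is constant, then every minimizing $p$-harmonic map $B^n \to \Sp^k$ is regular.
\end{theorem}

In \cite{HL} the hypothesis is imposed on $\R^j$ for all $j \le n$. This is the same condition, since by Fubini's theorem a minimizing tangent map remains one after adding dummy variables.

We identify a tangent map with its restriction $u \in W^{1,p}(\Sp^{n-1},\Sp^k)$. In integrals over $\Sp^{n-1}$, the symbol $\nabla$ denotes the tangential gradient. We write $\|\cdot\|_p$ for the norm of $L^p(\Sp^{n-1})$, and $Q$ for the quadratic form in \eqref{eq:stability} with $\Sp^{n-1}$ in place of $\Omega$.

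\begin{lemma}\label{lem:sphere}
Let $u \colon \R^n \to \Sp^k$ be a $p$-minimizing tangent map and let $X \in W^{1,p} \cap L^\infty(\Sp^{n-1},\R^{k+1})$. Then
\begin{equation}\label{eq:EL-sphere}
 \int_{\Sp^{n-1}} |\nabla u|^{p-2}\, \nabla u \cdot \nabla X = \int_{\Sp^{n-1}} |\nabla u|^p\, u \cdot X .
\end{equation}
If in addition $X \cdot u = 0$ a.e., then
\begin{equation}\label{eq:stability-sphere}
 -Q(X) \le \frac{(n-p)^2}{4} \int_{\Sp^{n-1}} |\nabla u|^{p-2} |X|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\vp(x) = \eta(|x|) X(x/|x|)$ with $\eta \in C_c^\infty((0,\infty))$, and use polar coordinates. Since $\pl_r u = 0$, equation \eqref{eq:EL} becomes \eqref{eq:EL-sphere} multiplied by $\int_0^\infty \eta\, r^{n-p-1} \dif r$, while \eqref{eq:stability} becomes
\[
 -Q(X) \int_0^\infty \eta^2\, r^{n-p-1} \dif r
 \le \int_0^\infty (\eta')^2\, r^{n-p+1} \dif r \int_{\Sp^{n-1}} |\nabla u|^{p-2} |X|^2 .
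\]
Fix a non-zero $\zeta \in C_c^\infty(\R)$ and let $\eta(r) = r^{-(n-p)/2} \zeta(\eps \ln r)$. Substituting $t = \eps \ln r$, we get
\[
 \frac{\int_0^\infty (\eta')^2\, r^{n-p+1} \dif r}{\int_0^\infty \eta^2\, r^{n-p-1} \dif r}
 = \frac{\int_\R \big(\eps \zeta' - \frac{n-p}{2} \zeta\big)^2 \dif t}{\int_\R \zeta^2 \dif t}
 \xrightarrow{\ \eps \to 0^+\ } \frac{(n-p)^2}{4},
\]
and \eqref{eq:stability-sphere} follows.
\end{proof}

\section{Regularity for \texorpdfstring{$p \ge 2$}{p at least 2}}\label{s:regularity}

We prove Theorem~\ref{th:main} in the following more general form.

\begin{theorem}\label{th:general}
Let $p \ge 2$, and suppose that either $p \ge n$ or
\begin{equation}\label{eq:condition}
 k\,p^2 (n-p)^2 < 16\,(n-1)(k-p).
\end{equation}
Then every minimizing $p$-harmonic map $u \colon B^n \to \Sp^k$ is regular.
\end{theorem}

The proof has two ingredients, which compare the same two norms in opposite directions.

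\begin{lemma}\label{lem:ingredients}
Let $p \ge 2$ and let $u \colon \R^n \to \Sp^k$ be a $p$-minimizing tangent map.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:reverse} Reverse Poincar\'e inequality: for every $b \in \R^{k+1}$,
\[
 (k-p)\, \|\nabla u\|_p^2 \le \frac{k(n-p)^2}{4}\, \|u-b\|_p^2 .
\]
\item\label{it:poincare} Poincar\'e inequality: for some $b \in \R^{k+1}$,
\[
 \|u-b\|_p^2 \le \frac{p^2}{4(n-1)}\, \|\nabla u\|_p^2 .
\]
\end{enumerate}
\end{lemma}

We first deduce the theorems and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{th:general}]
In view of Theorem~\ref{th:HL}, we have to show that a $p$-minimizing tangent map $u \colon \R^n \to \Sp^k$ satisfies $\|\nabla u\|_p = 0$. For $p \ge n$ this follows from the finiteness of
\[
 \int_{B^n} |\nabla u|^p \dif x = \|\nabla u\|_p^p \int_0^1 r^{n-p-1} \dif r .
\]
Otherwise, we apply Lemma~\ref{lem:ingredients}\ref{it:reverse} with the point $b$ provided by Lemma~\ref{lem:ingredients}\ref{it:poincare} and obtain
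\[
 16\,(n-1)(k-p)\, \|\nabla u\|_p^2 \le k\,p^2(n-p)^2\, \|\nabla u\|_p^2 .
\]
By \eqref{eq:condition}, this forces $\|\nabla u\|_p = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:general} with $n=k=3$. The exponent $p=3$ falls under the case $p \ge n$. For $p \in [2,3)$, condition \eqref{eq:condition} reads $3p^2(3-p) < 32$, and it holds because $p^2 \le 9$ and $3-p \le 1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ingredients}\ref{it:reverse}]
On $\Sp^{n-1}$ define
\[
 w \coloneqq u-b, \qquad s \coloneqq w \cdot u = 1 - b \cdot u, \qquad
 X_j \coloneqq s\, e_j - u^j w \quad (j = 1,\dots,k+1).
\]
Each $X_j$ is a polynomial in $u$, so it belongs to $W^{1,p} \cap L^\infty$. Also $X_j \cdot u = s u^j - u^j s = 0$, so $X_j$ is admissible in \eqref{eq:stability-sphere}. Since $|s| \le |w|$,
\begin{equation}\label{eq:sum-X}
 \sum_j |X_j|^2 = (k+1)s^2 - 2s^2 + |w|^2 = (k-1)s^2 + |w|^2 \le k|w|^2 .
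\end{equation}
Let $\pl_i$ denote derivatives along an orthonormal frame of $\Sp^{n-1}$. Almost everywhere,
\[
 u \cdot \pl_i u = 0, \qquad w \cdot \pl_i u = \pl_i s, \qquad
 \pl_i X_j = (\pl_i s)\, e_j - (\pl_i u^j)\, w - u^j\, \pl_i u .
\]
In the expansion of $\sum_j |\pl_i X_j|^2$, the squares contribute $(k+1)(\pl_i s)^2 + (|w|^2+1)|\pl_i u|^2$. One mixed term equals $-2(\pl_i s)\, w \cdot \pl_i u = -2(\pl_i s)^2$, and the other two vanish because they contain the factor $u \cdot \pl_i u$. In the product $\pl_i u \cdot \pl_i X_j$, the first two terms cancel. Thus
\begin{equation}\label{eq:sum-DX}
 \sum_j |\nabla X_j|^2 = (k-1)|\nabla s|^2 + (|w|^2+1)|\nabla u|^2,
 \qquad
 \nabla u \cdot \nabla X_j = -u^j |\nabla u|^2 .
\end{equation}
We insert the identities in \eqref{eq:sum-X} and \eqref{eq:sum-DX} into the definition of $Q$. The terms with $|w|^2$ cancel, and $\sum_j (\nabla u \cdot \nabla X_j)^2 = |\nabla u|^4$, so
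\begin{equation}\label{eq:sum-Q}
 \sum_j Q(X_j) = (k-1) \int_{\Sp^{n-1}} \big( |\nabla u|^{p-2} |\nabla s|^2 - |\nabla u|^p s^2 \big)
 + (p-1) \int_{\Sp^{n-1}} |\nabla u|^p .
\end{equation}

To evaluate the first integral, take $X = -(1+s)\,b$ in \eqref{eq:EL-sphere}. Since $-b \cdot u = s-1$, this gives
\[
 \int_{\Sp^{n-1}} |\nabla u|^{p-2} |\nabla s|^2 = \int_{\Sp^{n-1}} |\nabla u|^p (s^2-1) .
\]
Hence \eqref{eq:sum-Q} reduces to $\sum_j Q(X_j) = (p-k)\|\nabla u\|_p^p$. Summing \eqref{eq:stability-sphere} over $j$, and using \eqref{eq:sum-X} and H\"older's inequality, we arrive at
\[
 (k-p)\, \|\nabla u\|_p^p
 \le \frac{k(n-p)^2}{4} \int_{\Sp^{n-1}} |\nabla u|^{p-2} |w|^2
 \le \frac{k(n-p)^2}{4}\, \|\nabla u\|_p^{p-2}\, \|w\|_p^2 .
\]
If $\|\nabla u\|_p = 0$ the claim is trivial, and otherwise we divide by $\|\nabla u\|_p^{p-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ingredients}\ref{it:poincare}]
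This is the usual passage from the $L^2$ to the $L^p$ Poincar\'e inequality, and minimality of $u$ plays no role in it. Let $b$ be a minimum point of the coercive $C^1$ function $b \mapsto \int_{\Sp^{n-1}} |u-b|^{\frac p2+1}$ on $\R^{k+1}$. The vanishing of its gradient says that
\[
 v \coloneqq |u-b|^{\frac p2-1}(u-b)
\]
has mean value zero. The map $y \mapsto |y|^{\frac p2-1}y$ is of class $C^1$, and its differential has operator norm $\frac p2 |y|^{\frac p2-1}$. Therefore $v \in W^{1,2}(\Sp^{n-1},\R^{k+1})$ and $|\nabla v| \le \frac p2 |u-b|^{\frac p2-1} |\nabla u|$. The first non-zero eigenvalue of the Laplacian on $\Sp^{n-1}$ is $n-1$. Applying this to each component of $v$, and then using H\"older's inequality, we get
\begin{align*}
 (n-1)\, \|u-b\|_p^p = (n-1) \int_{\Sp^{n-1}} |v|^2 \le \int_{\Sp^{n-1}} |\nabla v|^2
 &\le \frac{p^2}{4} \int_{\Sp^{n-1}} |u-b|^{p-2} |\nabla u|^2 \\
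 &\le \frac{p^2}{4}\, \|u-b\|_p^{p-2}\, \|\nabla u\|_p^2 .
\end{align*}
If $\|u-b\|_p = 0$ the claim is trivial, and otherwise we divide by $\|u-b\|_p^{p-2}$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}, and with it of Theorem~\ref{th:MM}. We record one more case of Theorem~\ref{th:general}.

\begin{corollary}\label{cor:four}
If $n \in \{3,4\}$, $k \ge n$ and $p \ge 2$, then every minimizing $p$-harmonic map $u \colon B^n \to \Sp^k$ is regular.
\end{corollary}

\begin{proof}
We may assume $p<n$. Since $(k-p)/k$ increases with $k$, it is enough to verify \eqref{eq:condition} for $k=n$. For $n=3$ this was done above. For $n=4$ the condition reads $p^2(4-p) < 12$, and the maximum of $p^2(4-p)$ on $[2,4]$ is $\frac{256}{27} < 12$, attained at $p = \frac83$.
\end{proof}

\begin{remark}
The inequality in \eqref{eq:condition} has to be strict. Its two sides are equal for $(n,k,p) = (4,3,2)$, and in this case $x/|x|$ is a singular minimizer \cite{Lin}. For this map and $b=0$, both parts of Lemma~\ref{lem:ingredients} are equalities.
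\end{remark}

\begin{remark}
The assumption $p \ge 2$ is used in the derivation of \eqref{eq:stability}, in the chain rule for $v$, and in both applications of H\"older's inequality. The argument therefore does not recover the exponents $p<2$ treated in \cite{MMT}.
\end{remark}

\end{document}
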